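\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\DR}{DR}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\Ru}{\mathrm{R}u_*}

\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{example}[subsubsection]{Example}
\newtheorem{remark}[subsubsection]{Remark}
\numberwithin{equation}{subsection}

\title{Crystalline cohomology over general bases without smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

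\begin{document}

\begin{abstract}
Masullo proved that, over any divided power base, the cohomology of a quasi-coherent crystal on a closed subscheme $X$ of a smooth scheme $Y$ is computed by a pd-adically completed de Rham complex. We determine how far the smoothness of $Y$ can be relaxed. For any morphism of schemes $f:Y\to S$ we construct a filtered comparison map, and we ask that it be an isomorphism for all $X$ and all crystals, after every base change.

For locally noetherian $Y$ and $S$, this happens if and only if $f$ is regular. For an arbitrary morphism of schemes over a field, it happens if and only if the naive cotangent complex is a flat module and, in characteristic $p$, the Cartier isomorphism holds with coefficients. These two conditions are necessary over every base, and they suffice whenever $f$ and its relative Frobenius maps are flat.

The comparison theorem thus holds for all valuation rings of characteristic $p$, and for some rings with non-flat Frobenius. It does not hold for all Cartier smooth algebras: we construct one that is not $F$-pure.
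\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}

Let $S$ be a divided power scheme, on which no integer need vanish. In \cite[Appendice]{Ber}, Berthelot proposed a crystalline site over $S$ whose objects are the divided power thickenings with ideal $\mathscr J$ locally satisfying $m\mathscr J^{[n]}=0$ for some $m,n\ge1$. Masullo developed this theory in \cite{Ma}. The main result there \cite[Thm.\,6.2.1, Prop.\,6.3.3]{Ma} says that if $X$ is closed in a \emph{smooth} $S$-scheme $Y$ and $\mathscr F$ is a quasi-coherent crystal on $X$, then
\begin{equation}\label{masullo}
\mathrm Ru_{X/S,*}\mathscr F\simeq \DR_Y(\mathscr F).
\end{equation}
The right side is the de Rham complex of $\mathscr F$ on the divided power envelope of $X$ in $Y$, completed along the ideals $n!\mathscr J^{[n]}$ (``pd-adic completion''). Both sides make sense for every $S$-scheme $Y$, and both are naturally filtered. Our aim is to find the schemes $Y$ for which they agree.

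For smooth $Y$ the subject goes back to Grothendieck \cite{Gr} and Hartshorne \cite{Ha} in characteristic $0$, and to Berthelot \cite{Ber} over torsion bases. Filtered versions are in \cite[7.2]{BO} and \cite{Liu}, and the proof in \cite{Ma} is modeled on that of Bhatt and de Jong \cite{BdJ}. The known extensions for crystals replace smoothness by a lifting property. Berthelot and Messing \cite{BM} work with $p$-bases, and Beilinson \cite[\S\S1.4--1.8]{Bei} proves the filtered comparison for pd-smooth thickenings when $p$ is nilpotent. For formally smooth schemes in characteristic $0$, compare \cite{Co}. For the structure sheaf in characteristic $p$, the conjugate filtration on derived de Rham cohomology \cite{Bh1}, \cite{Mao1} points to a weaker hypothesis, the Cartier smoothness of Kelly and Morrow \cite{KM}. We will see that the correct hypothesis is neither of these: it is weaker than the lifting property, and it does not follow from Cartier smoothness.

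\subsection{Two conditions}\label{twocond}

Let $A\to B$ be a ring map. The first condition says that the naive cotangent complex is a flat module placed in degree $0$:
\begin{itemize}
\item[(L)] $\mathrm H_1(L_{B/A}\otimes^{\mathrm L}_BN)=0$ for every $B$-module $N$.
\end{itemize}

For the second, suppose $pA=0$ for a prime $p$ and put $B^{(p)}=A\otimes_{F,A}B$. Every divided power thickening $T$ of $B$ over $A$ receives a map $B^{(p)}\to T$, $a\otimes b\mapsto a\tilde b^{\,p}$, where $\tilde b$ is any lift of $b$. For $T=B$ this is the relative Frobenius. Let $B'$ be the quotient of $B^{(p)}$ by the elements that vanish in every such $T$. Thus $B'=B^{(p)}$ when the relative Frobenius is injective, for instance when it is flat or $B^{(p)}$ is reduced. The condition is:
\begin{itemize}
\item[(C)] for every $B'$-module $N$ and every $i\ge0$, the inverse Cartier map
$$C_N^{-1}:N\otimes_{B^{(p)}}\Omega^i_{B^{(p)}/A}\to \mathrm H^i(N\otimes_{B^{(p)}}\Omega^*_{B/A})$$
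is an isomorphism.
\end{itemize}
Here $C_N^{-1}$ is induced by the usual multiplicative map with $\mathrm d(1\otimes b)\mapsto b^{p-1}\mathrm db$.

We say that a general $A\to B$ satisfies (C) if $A/p\to B/p$ does for every prime $p$. A morphism $Y\to S$ satisfies (L) or (C) if $A\to B$ does whenever an affine open $\Spec B\subset Y$ maps into an affine open $\Spec A\subset S$.

\subsection{Results}

For any morphism of schemes $f:Y\to S$ we construct a filtered map from the left side of \eqref{masullo} to the right side. We say that $f$ has the \emph{comparison property} if this map is a filtered isomorphism for all subschemes $X$ and all quasi-coherent crystals, after base change to any divided power scheme over $S$ (Definition \ref{compdef}). Our main result (Theorem \ref{main} and Corollary \ref{maincor}) is as follows.
\begin{itemize}
\item[(i)] If $Y$ and $S$ are locally noetherian, then $f$ has the comparison property if and only if it is regular, that is, flat with geometrically regular fibers. If $f$ is locally of finite presentation, then it has the comparison property if and only if it is smooth.
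\item[(ii)] If $S$ is any scheme over a field and $f$ is arbitrary, then $f$ has the comparison property if and only if it satisfies (L) and (C).
\item[(iii)] Over any $S$, the comparison property implies (L) and (C). The converse holds if $f$ is flat and its relative Frobenius modulo every prime is flat.
\end{itemize}
In all these cases the comparison already holds modulo $m\Fil^n$ for each $m,n\ge1$, with no completion. For schemes of finite type over $\mathbf Z$ there is a stronger converse: the unfiltered isomorphism \eqref{masullo}, for $X=Y$ affine and with no base change, forces smoothness (Proposition \ref{faithful}).

The theorem applies, for example, to $\mathbf Z\to\mathbf Z[\![t]\!]$, to every valuation ring of characteristic $p$, and to Fink's algebra with non-flat Frobenius \cite{Fi}, which does not have the lifting property. On the other hand, for each $p$ we construct a Cartier smooth $\mathbf F_p$-algebra for which \eqref{masullo} fails (Proposition \ref{counter}), so the coefficients in (C) are needed. One case is left open: we do not know whether the flatness hypotheses in (iii) can be removed in mixed characteristic (Remark \ref{open}).

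The proof uses linearization, as in \cite{Gr} and \cite[\S6]{BO}, but it cannot use coordinates or local lifts to $Y$. Instead we study a single complex, linear over one divided power envelope, by means of two filtrations. Its Hodge filtration is governed by (L). In characteristic $p$ it also has an increasing filtration, governed by (C). The latter is a form of the conjugate filtration of \cite[Lemma 3.42]{Bh1} and \cite{Mao1}, and it reflects the gerbe structure of the de Rham stack of a smooth scheme (see \cite[\S2]{Bh2}). We construct it directly, because our envelopes need not agree with their derived versions.

\section{Divided power envelopes and the linearized de Rham complex}\label{linsec}

\subsection{Basic constructions}

A \emph{pd-thickening} of a ring $R$ is a divided power ring $(T,K,\delta)$ with $T/K=R$. We impose no nilpotence condition until \S\ref{globalsec}, and we put $K^{[n]}=T$ for $n\le0$.

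In \S\S\ref{linsec}--\ref{poincsec} we fix a ring map $A\to B$ and a presentation $B=P/I$, where $P=A[x_\lambda]_{\lambda\in\Lambda}$ and $\Lambda$ may be infinite. Write $\bar x_\lambda$ for the image of $x_\lambda$ in $B$, and put $\partial_\lambda=\partial/\partial x_\lambda$ and $\Omega^i=\Omega^i_{B/A}$. The group in (L) is the kernel of $\mathrm d:I\otimes_PN\to N^{(\Lambda)}$. So (L) says that
\begin{equation}\label{conormal}
0\to I/I^2\to B^{(\Lambda)}\to\Omega^1\to0
\end{equation}
is exact and $\Omega^1$ is flat. In that case $I/I^2$ and all $\Omega^i$ are flat. Condition (L) is preserved by any base change on $A$, since $I$ generates the ideal of the base-changed presentation.

For a ring $Z$, let $\Exp(Z)$ be the set of series $c(t)\in1+tZ[\![t]\!]$ with $c(s+t)=c(s)c(t)$. It is a $Z$-module, whose addition $\boxplus$ is multiplication of series and whose scalar action is $(z\cdot c)(t)=c(zt)$. Algebra maps from a divided power algebra $\Gamma(V)$ to $Z$ correspond to linear maps $V\to\Exp(Z)$ \cite[App.\,A]{BO}.

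Let $(D,I_D)$ be the divided power envelope of $I$ in $P$, with no compatibility imposed. It is a pd-thickening of $B$, and by its construction in \cite[3.19]{BO},
\begin{equation}\label{Dpres}
D=\Gamma_P(I)/(g^{[1]}-g:g\in I).
\end{equation}
Thus a $P$-algebra map $D\to Z$ is the same as a $P$-linear map $\theta:I\to\Exp(Z)$ such that $\theta(g)$ has linear coefficient $g$ for all $g$.

Let $E=B\langle\xi_\lambda\rangle_{\lambda\in\Lambda}$ be the divided power polynomial ring, with augmentation ideal $E_+$. We make it a $D$-algebra by the divided power map
$$\tau:D\to E,\qquad x_\lambda\mapsto\bar x_\lambda+\xi_\lambda.$$
For each $g\in I$ choose an expansion in the polynomial ring $B[\xi]$,
\begin{equation}\label{taylor}
g(\bar x+\xi)=\sum_\lambda g_\lambda\xi_\lambda,\qquad g_\lambda\equiv(\partial_\lambda g)(\bar x)\bmod(\xi).
\end{equation}
The \emph{linearized de Rham complex} is the differential graded algebra $\mathscr L^*=E\otimes_B\Omega^*$, whose differential extends that of $\Omega^*$ and satisfies $\mathrm d\xi_\lambda^{[k]}=-\xi_\lambda^{[k-1]}\mathrm d\bar x_\lambda$. On $E$ this is a divided power derivation killing each $\tau(x_\lambda)$, so the differential is $D$-linear.

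\begin{lemma}\label{product}
Let $R$ be a $B$-algebra and $(T,K,\delta)$ a pd-thickening of $R$ over $A$. Choose an $A$-algebra lift $\phi:P\to T$ of $P\to R$, and hence a divided power map $D\to T$. Then $E_T:=T\otimes_DE$ is a pd-thickening of $R$ with ideal $K_E=KE_T+E_+E_T$, and the following hold.
\begin{itemize}
\item[(i)] Let $T'$ be a pd-thickening of an $R$-algebra $R'$. A divided power map $E_T\to T'$ over $R\to R'$ is the same as such a map $T\to T'$ together with an $A$-algebra lift $B\to T'$ of $B\to R'$.
\item[(ii)] $T\otimes_D\mathscr L^*$ is the divided power de Rham complex of $E_T$ over $T$.
\item[(iii)] If $T$ is compatible with divided powers $\eta$ on an ideal $I_0$ of a ring mapping to $T$, then so are $E_T$ and the quotients $E_T/\nu!K_E^{[\nu]}$.
\end{itemize}
\end{lemma}

\begin{proof}
Give $T\langle\xi_\lambda\rangle$ its divided powers on $(K)+\langle\xi\rangle_+$. Let $\mathfrak n$ be the ideal generated by the positive divided powers of the elements $g(\phi(x)-\xi)$ with $g\in I$. Then $T\langle\xi\rangle/\mathfrak n$ is a pd-thickening of $R$, and it has the universal property (i) with respect to $\bar x_\lambda\mapsto\phi(x_\lambda)-\xi_\lambda$. Its formation commutes with base change along $D\to T$. For $T=D$ it is $E$, since both rings classify a lift of $P$ together with a lift of $B$. Hence $E_T=T\langle\xi\rangle/\mathfrak n$ in general.

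The divided power differentials of this quotient over $T$ are generated by the $\mathrm d\xi_\lambda=-\mathrm d\bar x_\lambda$, subject to the relations $\sum_\lambda(\partial_\lambda g)(\bar x)\mathrm d\bar x_\lambda=0$. This gives (ii). In (iii), the ideal $(K+I_0T)+\langle\xi\rangle_+$ of $T\langle\xi\rangle$ has divided powers extending the given ones, and we divide by subideals stable under them.
\end{proof}

\begin{definition}
For a $D$-module $M$, put $C^*(M)=M\otimes_D\mathscr L^*$, with its augmentation $M\to C^*(M)$. If $M$ is a module over $T$ as in Lemma \ref{product}, put
$$\Fil^nM=K^{[n]}M,\qquad\Fil^nC^i(M)=K_E^{[n-i]}C^i(M).$$
\end{definition}

The differential and the augmentation respect these filtrations. Since $K_E^{[n]}=\sum_{a+b=n}K^{[a]}E_+^{[b]}E_T$, the filtration on $C^i(M)$ is the tensor product of the filtration on $M$ and the filtration $\Fil^n\mathscr L^i=E_+^{[n-i]}\mathscr L^i$.

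\subsection{The graded Poincar\'e lemma}

We first record the linear algebra that replaces a choice of coordinates.

\begin{lemma}\label{koszul}
Let $0\to V'\to V\to V''\to0$ be an exact sequence of modules over a ring $Z$, with $V''$ flat.
\begin{itemize}
\item[(i)] The map $\Gamma(V')\to\Gamma(V)$ is injective and flat. Give $\Gamma(V)\otimes\wedge^*V''$ the Koszul differential, defined by $v^{[k]}\mapsto v^{[k-1]}\otimes\bar v$. Then $N\to N\otimes_{\Gamma(V')}\Gamma(V)\otimes\wedge^*V''$ is a quasi-isomorphism for every $\Gamma(V')$-module $N$.
\item[(ii)] Given a $Z$-algebra map $\Gamma(V')\to Z$, filter $Z\otimes_{\Gamma(V')}\Gamma(V)$ by the images of the $\Gamma^{\le j}(V)$. The associated graded algebra is $\Gamma(V'')$. In particular, $Z\otimes_{\Gamma(V')}\Gamma(V)$ is faithfully flat over $Z$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lazard's theorem, $V''$ is a filtered colimit of finite free modules. Pulling back the sequence to these and passing to the colimit, we may assume $V=V'\oplus Z^d$. Then $\Gamma(V)=\Gamma(V')\langle t_1,\dots,t_d\rangle$, and everything is clear except the quasi-isomorphism. That follows because the de Rham complex of $\mathbf Z\langle t_1,\dots,t_d\rangle$ is homotopy equivalent to $\mathbf Z$.
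\end{proof}

\begin{proposition}\label{graded}
If {\rm(L)} holds, then $\gr^nM\to\gr^nC^*(M)$ is a quasi-isomorphism for all $n$, all $T$ as in Lemma \ref{product}, and all $T$-modules $M$. Conversely, if $\gr^1T\to\gr^1E_T$ is injective for all such $T$ with $K^{[2]}=0$, then {\rm(L)} holds.
\end{proposition}

\begin{proof}
Assume (L). By \eqref{Dpres} there is a surjection $\Gamma_B(I/I^2)\to\gr D$, where $D$ is filtered by the $I_D^{[n]}$. By \eqref{taylor}, its composite with $\gr\tau:\gr D\to\gr E=\Gamma_B(B^{(\Lambda)})$ is induced by the first map in \eqref{conormal}. This composite is injective by Lemma \ref{koszul}(i). Hence $\gr D=\Gamma_B(I/I^2)$, and $\gr\mathscr L^*$ is, up to sign, the Koszul complex of \eqref{conormal}. Its terms are flat over $\gr D$. By Lemma \ref{koszul}(i), it remains to prove that
\begin{equation}\label{grtensor}
\gr C^i(M)=\gr M\otimes_{\gr D}\gr\mathscr L^i.
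\end{equation}

For a filtered module, write $\mathcal R(-)=\bigoplus_{n\in\mathbf Z}\Fil^n(-)t^{-n}$. This has no $t$-torsion, and its reduction modulo $t$ is $\gr(-)$. Put $H=\mathcal R(M)\otimes^{\mathrm L}_{\mathcal R(D)}\mathcal R(\mathscr L^i)$. The cone of $t$ on $H$ is $\gr M\otimes^{\mathrm L}_{\gr D}\gr\mathscr L^i$, which lies in degree $0$ by flatness. So $\mathrm H_0(H)$ has no $t$-torsion. It therefore embeds in its localization $C^i(M)[t^{\pm1}]$, and the image is $\mathcal R(C^i(M))$. Reducing modulo $t$ gives \eqref{grtensor}.

For the converse, let $N$ be a $B$-module. Write $N=W/W'$ with $W$ a free $P$-module, so $IW\subset W'$. Consider the trivial square-zero extensions
$$T=P/I^2\oplus W/IW'\twoheadrightarrow R=B\oplus N.$$
The kernel $K=I/I^2\oplus W'/IW'$ has square zero, and we give it the divided powers with $\delta_k=0$ for $k\ge2$. Multiplication identifies $I\otimes_PN$ with the submodule $IW/IW'$ of $K=\gr^1T$.

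Suppose $z=\sum g_j\otimes n_j\in I\otimes_PN$ is killed by $\mathrm d$, and let $w_j\in W$ lift $n_j$. By \eqref{taylor}, the image of $z$ in $E_T$ is $\sum_\lambda(\sum_jw_jg_{j,\lambda})\xi_\lambda$. Each inner sum maps to $\sum_j(\partial_\lambda g_j)n_j=0$ in $R$, so it lies in $K_E$. Thus $z$ maps into $K_E^{[2]}$, and $z=0$ by hypothesis.
\end{proof}

\section{The Cartier isomorphism with coefficients}\label{cartsec}

Throughout this section, $pA=0$ and $A\to B$ satisfies (L). Since $D$ maps to every pd-thickening of $B$ over $A$, the ring $B'$ of \S\ref{twocond} is the image of $B^{(p)}$ in $D$. Put $\Omega'=\Omega^1_{B^{(p)}/A}$. It is a flat $B^{(p)}$-module, generated by the elements $e_\lambda=\mathrm d(1\otimes\bar x_\lambda)$.

\subsection{Envelopes in characteristic $p$}

We need two facts about an $\mathbf F_p$-algebra $Z$. First, if $z^p=0$ then $\exp(z):=\sum_{k<p}z^kt^k/k!$ belongs to $\Exp(Z)$. Second, an element of $\Exp(Z)$ with zero linear coefficient has zero derivative, so it is uniquely $\rho(t^p)$ with $\rho\in\Exp(Z)$. Multiplying $\rho(t^p)$ by a scalar $z$ multiplies $\rho$ by $z^p$.

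\begin{proposition}\label{Dflat}
The ring $D$ is faithfully flat over $B'$.
\end{proposition}

\begin{proof}
Let $\bar P$ be the image of $P$ in $D$. Write $I=W/W'$, where $W$ is a free $P$-module with basis $w_\sigma$ mapping to $g_\sigma\in I$. Since $g_\sigma^p=0$ in $\bar P$, we may define $\theta^0:W\to\Exp(\bar P)$ by $w_\sigma\mapsto\exp(g_\sigma)$.

Let $Z$ be a $\bar P$-algebra. By \eqref{Dpres}, a $\bar P$-algebra map $D\to Z$ is a linear map $\theta:W\to\Exp(Z)$ that has the same linear coefficient as $\theta^0$ and vanishes on $W'$. The first condition says $\theta=\theta^0\boxplus\rho(t^p)$ for a unique $\bar P$-linear map
$$\rho:V:=\bar P\otimes_{F,P}W\to\Exp(Z).$$
The second says that $\rho$ restricts on $\bar P\otimes_{F,P}W'$ to a certain fixed map $\rho^0$ with values in $\Exp(\bar P)$, namely the one for which $\rho^0(t^p)$ is the negative of $\theta^0|_{W'}$.

There is a solution $\rho$ for $Z=D$, and $D$ contains $\bar P$. So $\rho^0$ factors through the image $V'$ of $\bar P\otimes_{F,P}W'$ in $V$. We conclude that $D=\bar P\otimes_{\Gamma(V')}\Gamma(V)$. The map $F:P\to\bar P$ kills $I$, so $V/V'=\bar P\otimes_{F,P}I$ is a base change of the flat $B$-module $I/I^2$. By Lemma \ref{koszul}(ii), $D$ is faithfully flat over $\bar P$.

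It remains to compare $\bar P$ with $B'$, which is the image of $A[x_\lambda^p]$ in $D$. The derivations $\partial_\lambda$ extend to $D$ \cite[Tag 07HW]{SP}, so they preserve $\mathfrak k=\ker(P\to D)$. The ring $P$ is free over $A[x_\lambda^p]$ on the monomials $x^\alpha$ with all exponents less than $p$. If $\sum a_\alpha x^\alpha\in\mathfrak k$, then applying $\partial^\alpha$ for a maximal $\alpha$ that occurs gives $a_\alpha\in\mathfrak k$. By induction all coefficients lie in $\mathfrak k$. Hence these monomials form a basis of $\bar P$ over $B'$.
\end{proof}

Put $Q=D\otimes_{B'}B$. Since $\xi_\lambda^p=0$ in $E$, the maps $\tau:D\to E$ and $B\to E$ agree on $B'$ and make $E$ a $Q$-algebra. We also write $\xi_\lambda$ for $x_\lambda-\bar x_\lambda\in Q$; its $p$th power is zero.

\begin{proposition}\label{Efil}
Let $G_j\subset E$ be the $Q$-span of the monomials $\xi^{[p\alpha]}$ with $|\alpha|\le j$. Then $E=\bigcup_{j\ge0}G_j$, and there are isomorphisms
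$$G_j/G_{j-1}\simeq Q\otimes_{B^{(p)}}\Gamma^j(\Omega'),\qquad \xi^{[p\alpha]}\mapsto e^{[\alpha]}\quad(|\alpha|=j).$$
In particular $G_0=Q$, and $E$ and all $E/G_j$ are flat over $Q$.
\end{proposition}

\begin{proof}
Let $\theta:I\to\Exp(Q)$ correspond to the structure map $D\to Q$, and let $Z$ be a $Q$-algebra. A $B$-algebra map $E\to Z$ is a family of elements $c_\lambda\in\Exp(Z)$. By \eqref{Dpres} and \eqref{taylor}, it is a $Q$-algebra map exactly when each $c_\lambda$ has linear coefficient $\xi_\lambda$ and
\begin{equation}\label{Eeq}
\sum_\lambda g_\lambda\cdot c_\lambda=\theta(g)\qquad(g\in I),
\end{equation}
the sum being taken in the module $\Exp(Z)$.

The family $(\exp(\xi_\lambda))$ defines a map $E\to Q$ whose composite with $\tau$ is a $P$-algebra map. So $\theta^0(g):=\sum g_\lambda\cdot\exp(\xi_\lambda)$ is $P$-linear in $g$ and has linear coefficient $g$. Write
$$\theta=\theta^0\boxplus\rho^0(t^p),\qquad c_\lambda=\exp(\xi_\lambda)\boxplus\rho_\lambda(t^p).$$
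Since $g_\lambda^p=(\partial_\lambda g)(\bar x)^p$ in $Q$, equation \eqref{Eeq} becomes
\begin{equation}\label{Eeq2}
\sum_\lambda(\partial_\lambda g)(\bar x)^p\cdot\rho_\lambda=\rho^0(g)\qquad(g\in I).
\end{equation}

By (L), the base change of \eqref{conormal} along $B\to Q$, $b\mapsto b^p$, is an exact sequence
$$0\to V'\to V=Q^{(\Lambda)}\to Q\otimes_{B^{(p)}}\Omega'\to0$$
with flat cokernel. The map $\rho^0$ is semilinear over $P\to Q$, $h\mapsto h^p=h(\bar x)^p$, so it is a $Q$-linear map $V'\to\Exp(Q)$. Now \eqref{Eeq2} says that $(\rho_\lambda)$ defines an extension of $\rho^0$ to $V$. Therefore $E=Q\otimes_{\Gamma(V')}\Gamma(V)$. The $k$th coefficient of $\rho_\lambda$ is the $pk$th coefficient of $c_\lambda$, so the $k$th divided power of the $\lambda$th basis vector of $V$ corresponds to $\xi_\lambda^{[pk]}$. Apply Lemma \ref{koszul}(ii).
\end{proof}

\subsection{The Poincar\'e lemma in characteristic $p$}

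\begin{proposition}\label{cartier}
Condition {\rm(C)} holds if and only if $M\to C^*(M)$ is a quasi-isomorphism for every $D$-module $M$.
\end{proposition}

\begin{proof}
Fix $M$ and put $H^i=\mathrm H^i(M\otimes_{B^{(p)}}\Omega^*)$. By Proposition \ref{Efil}, the modules $(M\otimes_{B^{(p)}}\Omega^i)\otimes_QG_j$ form an increasing exhaustive filtration of $C^i(M)$. We have $\xi_\lambda^{[pk-1]}=\xi_\lambda^{[p(k-1)]}\xi_\lambda^{[p-1]}$ and $\xi_\lambda^{[p-1]}=-\xi_\lambda^{p-1}$, so
\begin{equation}\label{dxi}
\mathrm d\xi^{[p\alpha]}=\sum_{\lambda:\,\alpha_\lambda>0}\xi^{[p(\alpha-1_\lambda)]}\,\xi_\lambda^{p-1}\,\mathrm d\bar x_\lambda.
\end{equation}
Hence this is a filtration by subcomplexes, with graded pieces $\Gamma^j(\Omega')\otimes_{B^{(p)}}M\otimes_{B^{(p)}}\Omega^*$. It is bounded below and exhaustive, and $\Gamma^j(\Omega')$ is flat. So we get a convergent spectral sequence
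$$\mathsf S_1^{j,i}=\Gamma^j(\Omega')\otimes_{B^{(p)}}H^i\ \Rightarrow\ \mathrm H^i(C^*(M)),\qquad d_r:\mathsf S_r^{j,i}\to\mathsf S_r^{j-r,i+1}.$$

In $D\otimes_{B^{(p)}}\Omega^*$, the form $\xi_\lambda^{p-1}\mathrm d\bar x_\lambda=\sum_{k=0}^{p-1}x_\lambda^{p-1-k}\bar x_\lambda^k\,\mathrm d\bar x_\lambda$ differs from $\bar x_\lambda^{p-1}\mathrm d\bar x_\lambda$ by an exact form. By \eqref{dxi}, the maps
\begin{equation}\label{kosmap}
1\otimes C_M^{-1}:\Gamma^j(\Omega')\otimes M\otimes\wedge^i\Omega'\to\mathsf S_1^{j,i}
\end{equation}
therefore carry the Koszul differential to $d_1$. By Lemma \ref{koszul}(i) with $V'=0$, the source of \eqref{kosmap} has cohomology $M$ in bidegree $(0,0)$ and none elsewhere. If (C) holds then \eqref{kosmap} is an isomorphism, so $M\to C^*(M)$ is a quasi-isomorphism.

Conversely, suppose $M\to C^*(M)$ is a quasi-isomorphism. Then $\mathsf S_\infty^{j,i}=0$ for $(j,i)\ne(0,0)$. We show by induction on $n$ that $C_M^{-1}$ is bijective in degree $n$. For $n=0$ this holds because the composite $M\to H^0\hookrightarrow\mathrm H^0(C^*(M))$ is bijective.

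Let $n\ge1$. By induction, \eqref{kosmap} is bijective for $i<n$. So $\mathsf S_2^{j,n-2}=0$ for $j>0$, and exactness of the Koszul complex identifies $\mathsf S_2^{1,n-1}$ with the kernel of $C_M^{-1}$ in degree $n$. No later differential enters or leaves this term, so the kernel is zero. By flatness of $\Gamma^j(\Omega')$, the map \eqref{kosmap} is then injective for $i=n$, which gives $\mathsf S_2^{j,n-1}=0$ for $j>0$. Thus no later differential enters or leaves $\mathsf S_2^{0,n}$. This term is the cokernel of $C_M^{-1}$ in degree $n$, so the cokernel is zero as well.

Finally, let $N$ be a $B'$-module and take $M=D\otimes_{B'}N$. By Proposition \ref{Dflat}, $C_M^{-1}$ is a faithfully flat base change of $C_N^{-1}$. Hence $C_N^{-1}$ is bijective.
\end{proof}

\section{An affine Poincar\'e lemma over general bases}\label{poincsec}

\subsection{Finite levels and pd-adic limits}

We return to a general ring $A$ and combine Propositions \ref{graded} and \ref{cartier}.

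\begin{theorem}\label{poincare}
Suppose that $A\to B$ satisfies {\rm(L)} and {\rm(C)}, and that one of the following holds:
\begin{itemize}
\item[(a)] $A$ is an algebra over a field;
\item[(b)] $A\to B$ is flat, and the relative Frobenius of $A/p\to B/p$ is flat for every prime $p$.
\end{itemize}
Let $T$ be as in Lemma \ref{product} and let $M$ be a $T$-module. For all $m\ge1$ and $n\ge r\ge0$, the map
\begin{equation}\label{finitelevel}
\Fil^rM/m\Fil^nM\to\Fil^rC^*(M)/m\Fil^nC^*(M)
\end{equation}
is a quasi-isomorphism. If $m_0K^{[n_0]}=0$ for some $m_0,n_0\ge1$, then so is
\begin{equation}\label{limitlevel}
\Fil^rM\to\varprojlim_{\nu\ge r}\Fil^rC^*(M)/\nu!\Fil^\nu C^*(M).
\end{equation}
\end{theorem}

\begin{proof}
We first prove two assertions about $D$-modules $N$:
\begin{itemize}
\item[(1)] $C^*(mN)\to C^*(N)$ is injective for every $m\ge1$;
\item[(2)] $N\to C^*(N)$ is a quasi-isomorphism if $N$ is killed by a positive integer.
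\end{itemize}
In case (a), $m$ is zero or a unit in $A$, so (1) is clear. Assertion (2) is then vacuous in characteristic $0$, and it is Proposition \ref{cartier} in characteristic $p$.

In case (b), fix a prime $p$. Flatness gives $I\cap pP=pI$. By \eqref{Dpres}, $D/p$ and $\mathscr L^*/p$ are then the envelope and the linearized complex attached to $A/p\to B/p$. For this ring map, the relative Frobenius is flat, so $Q$ is flat over $D/p$. By Proposition \ref{Efil} and the flatness of $\Omega^i$, each $\mathscr L^i/p$ is flat over $D/p$.

Also $\mathscr L^i$ is flat over $A$, so $pA\otimes_A\mathscr L^i\to\mathscr L^i$ is injective. This map factors through a surjection onto $pD\otimes_D\mathscr L^i$, whence $\Tor_1^D(D/p,\mathscr L^i)=0$. Together with the flatness of $\mathscr L^i/p$, this gives $\Tor_1^D(N,\mathscr L^i)=0$ for every $D/p$-module $N$. By d\'evissage the same holds for every $N$ killed by a positive integer. Applying this to $N/mN$ proves (1). Then (2) follows from Proposition \ref{cartier} by induction on the integer killing $N$, using the exact sequences $0\to C^*(pN)\to C^*(N)\to C^*(N/pN)\to0$.

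Now filter $mM$ by the submodules $K^{[n]}mM$. The image of $\Fil^nC^*(mM)$ in $C^*(M)$ is $m\Fil^nC^*(M)$. So (1) gives an exact sequence
$$0\to C^*(mM)/\Fil^n\to C^*(M)/m\Fil^n\to C^*(M/mM)\to0.$$
It receives a map from the exact sequence $0\to mM/\Fil^n\to M/m\Fil^n\to M/mM\to0$. This map is a quasi-isomorphism on the left by Proposition \ref{graded}, and on the right by (2). That proves \eqref{finitelevel} for $r=0$. For general $r$, take kernels of the surjections onto $M/\Fil^r$ and $C^*(M)/\Fil^r$, and use Proposition \ref{graded} again.

In \eqref{limitlevel}, the transition maps are termwise surjective. By \eqref{finitelevel}, the $\nu$th complex is compatibly quasi-isomorphic to $\Fil^rM$ for all large $\nu$. Hence so is the limit.
\end{proof}

\section{The global crystalline site}\label{globalsec}

\subsection{Construction and statement}\label{constr}

Let $f:Y\to S$ be any morphism of schemes. Let $(S',\mathscr I_0,\eta)$ be a divided power scheme with a morphism of schemes $S'\to S$, and let $X$ be a locally closed subscheme of $Y'=Y\times_SS'$ to which $\eta$ extends.

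We use the site $\mathrm{Cris}(X/S')$ of \cite[Def.\,6.1.1]{Ma}, with the usual set-theoretic conventions. Its objects are the divided power thickenings $(U,T,\delta)$ over $S'$ of opens $U\subset X$ that are compatible with $\eta$ and whose ideal $\mathscr J$ locally satisfies $m\mathscr J^{[n]}=0$ for some $m,n\ge1$. The topology is the Zariski topology, and $u=u_{X/S'}$ is the projection to $X_{\mathrm{Zar}}$. A \emph{crystal} is an $\mathscr O_{X/S'}$-module $\mathscr F$ such that each $\mathscr F_T$ is quasi-coherent and $g^*\mathscr F_T\simeq\mathscr F_{T'}$ for each morphism $g:T'\to T$. Put $\Fil^r\mathscr F=\mathscr J^{[r]}\mathscr F$.

Let $X_\nu$ be the closed subscheme defined by $\nu!\mathscr J^{[\nu]}$ in the divided power envelope of $X$ in $Y'$ compatible with $\eta$. It is an object of the site. The connection attached to $\mathscr F$ \cite[\S3.1]{Ma} gives maps $\mathscr F_{X_{\nu+1}}\to\mathscr F_{X_\nu}\otimes_{\mathscr O_Y}\Omega^1_{Y/S}$, and hence complexes of sheaves on $X$ with terms
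$$\Fil^r\DR_Y(\mathscr F)^i=\varprojlim_\nu\ \mathscr J^{[r-i]}(\mathscr F_{X_\nu}\otimes_{\mathscr O_Y}\Omega^i_{Y/S}).$$
For $r=0$ this is the complex of \cite[Thm.\,6.2.1]{Ma}: the inverse systems $\mathscr O_{X_\nu}\otimes\Omega^i_{Y/S}$ and $\Omega^i_{X_\nu/S',\delta}$ interleave. For $m\ge1$ and $n\ge r$ we also have the uncompleted complex $\DR_Y^{r,m,n}(\mathscr F)$, whose $i$th term is
$$\mathscr J^{[r-i]}(\mathscr F_{X_\nu}\otimes\Omega^i_{Y/S})\big/m\mathscr J^{[n-i]}(\mathscr F_{X_\nu}\otimes\Omega^i_{Y/S})\qquad\text{for any }\nu\ge\max(m,n).$$

Let $h$ be the sheaf on $\mathrm{Cris}(X/S')$ whose sections over $(U,T,\delta)$ are the $S$-morphisms $g:T\to Y$ extending $U\to Y$. It is the colimit of the sheaves represented by the $X_\nu$, as in \cite[\S6.2]{Ma}. We do not assume that $h$ covers the final object. Let $j:(X/S')_\cris/h\to(X/S')_\cris$ be the localization morphism. Fix $r$, and define sheaves $\mathscr G^i$ on the localized site by
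$$\mathscr G^i_{(T,g)}=\mathscr J^{[r-i]}(\mathscr F_T\otimes g^*\Omega^i_{Y/S}).$$

Call an affine object \emph{small} if it maps into an affine open of $S'$ and its underlying open $\Spec R\subset X$ maps into an affine open $\Spec B\subset Y$ lying over an affine open $\Spec A\subset S$. Small objects form a basis of the site. We identify such an object with its coordinate ring $T$, which is a pd-thickening of the $B$-algebra $R$ over $A$.

\begin{lemma}\label{linearize}
The sheaves $j_*\mathscr G^i$ form a complex with an augmentation $\Fil^r\mathscr F\to j_*\mathscr G^*$. On a small object $T$, with $M=\mathscr F(T)$, this augmentation is \eqref{limitlevel}. The terms $j_*\mathscr G^i$ have no higher cohomology on small objects, and
$$\Ru(j_*\mathscr G^*)=u_*j_*\mathscr G^*=\Fil^r\DR_Y(\mathscr F).$$
\end{lemma}

\begin{proof}
Consider a sequence $T_1\hookrightarrow T_2\hookrightarrow\cdots$ of closed immersions of affine objects over $h$, all thickening the same open of $X$. The free abelian sheaf on their colimit has a two-term telescope resolution. So the cohomology of $\mathscr G^i$ on the colimit is $\mathrm R\varprojlim\mathrm R\Gamma(T_\nu,\mathscr G^i)$. The sheaves $\mathscr G^i_{T_\nu}$ are quasi-coherent and their transition maps are surjective. Hence this cohomology is $\varprojlim\mathscr G^i(T_\nu)$, placed in degree $0$.

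For small $T$, Lemma \ref{product}(i) and (iii) show that $T\times h$ is the colimit of the objects $\Spec E_{T,\nu}$, where $E_{T,\nu}=E_T/\nu!K_E^{[\nu]}$. It follows that $\mathrm R^qj_*\mathscr G^i=0$ for $q>0$, that $j_*\mathscr G^i$ has no higher cohomology on $T$, and that
$$(j_*\mathscr G^i)(T)=\varprojlim_{\nu\ge r}\Fil^rC^i(M)/\nu!K_E^{[\nu]}C^i(M).$$
The submodules $\nu!K_E^{[\nu]}C^i(M)$ and $\nu!\Fil^\nu C^i(M)$ are cofinal in each other, so this is the $i$th term of the target of \eqref{limitlevel}. By Lemma \ref{product}(ii), the differential of that target is induced by the de Rham differentials of the $E_{T,\nu}$ over $T$. It is therefore independent of choices and functorial in $T$, and it defines the required complex of sheaves.

Next apply the first paragraph to the restrictions of the $X_\nu$ over affine opens of $X$. We get $\mathrm R(uj)_*\mathscr G^i=\Fil^r\DR_Y(\mathscr F)^i$ in degree $0$. So $j_*\mathscr G^i$ is $u_*$-acyclic with the asserted direct image.

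To identify the differential, note that the connection of $\mathscr F$ on $E_{T,\nu}$ is compatible with pullback both from $T$ and from $X_\nu$. The first compatibility shows that, relative to $T$, this connection is $1\otimes\mathrm d$ on $M\otimes_TE_{T,\nu}$. The second then shows that $1\otimes\mathrm d$ induces the connection of $\mathscr F$ on sections pulled back from $X_\nu$.
\end{proof}

Applying $\Ru$ to the augmentation gives maps, compatible with change of $r$,
$$c_r:\Ru(\Fil^r\mathscr F)\to\Fil^r\DR_Y(\mathscr F).$$
On $\mathscr H^0$, the map $c_r$ is evaluation on the $X_\nu$. The same proof applies to the quotient of $\mathscr G^i$ by $m\mathscr J^{[n-i]}(\mathscr F_T\otimes g^*\Omega^i_{Y/S})$. The inverse systems are then eventually constant, the augmentation on small objects is \eqref{finitelevel}, and we obtain
$$c_{r,m,n}:\Ru(\Fil^r\mathscr F/m\Fil^n\mathscr F)\to\DR_Y^{r,m,n}(\mathscr F).$$

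\begin{remark}
For smooth $Y$, the map $c_0$ induces the isomorphism of \cite{Ma}. That isomorphism is obtained by taking cohomology of $\mathscr F\leftarrow\mathscr F\otimes\Omega^*_\cris\to j_*j^*(\mathscr F\otimes\Omega^*_\cris)$. Projection from absolute forms on $E_{T,\nu}$ to forms relative to $T$ maps the last complex to $j_*\mathscr G^*$. This projection induces the identity on $\DR_Y(\mathscr F)$, and its restriction to $\mathscr F\otimes\Omega^*_\cris$ factors through our augmentation of $\mathscr F$.
\end{remark}

\begin{definition}\label{compdef}
The morphism $f$ has the \emph{comparison property} if $c_r$ is an isomorphism for all $(S',\mathscr I_0,\eta)$ and $X$ as above, all crystals $\mathscr F$, and all $r\ge0$.
\end{definition}

\begin{theorem}\label{main}
Let $f:Y\to S$ be a morphism of schemes.
\begin{itemize}
\item[(i)] If $f$ has the comparison property, then it satisfies {\rm(L)} and {\rm(C)}.
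\item[(ii)] Suppose either that $S$ is a scheme over a field, or that $f$ is flat and its relative Frobenius modulo every prime is flat. If $f$ satisfies {\rm(L)} and {\rm(C)}, then it has the comparison property, and all the maps $c_{r,m,n}$ are isomorphisms too.
\end{itemize}
\end{theorem}

\begin{corollary}\label{maincor}
\begin{itemize}
\item[(i)] A morphism of locally noetherian schemes has the comparison property if and only if it is regular.
\item[(ii)] A morphism that is locally of finite presentation has the comparison property if and only if it is smooth.
\item[(iii)] A morphism of $\mathbf Q$-schemes has the comparison property if and only if it satisfies {\rm(L)}. This includes all formally smooth morphisms.
\end{itemize}
\end{corollary}

In particular, among embeddings of $X$ into schemes $Y$ with the comparison property, the filtered complex $\DR_Y(\mathscr F)$ is independent of $Y$ in the derived category. When $X=Y$ it is the ordinary de Rham complex of $\mathscr F_Y$, with its filtration by degree.

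\subsection{Proof of the comparison theorem}

\begin{proof}[Proof of Theorem \ref{main}]
In the situation of (ii), Theorem \ref{poincare} shows that the augmentations defining $c_r$ and $c_{r,m,n}$ are quasi-isomorphisms on every small object. Hence they are quasi-isomorphisms of complexes of sheaves, and (ii) follows on applying $\Ru$.

For (i), fix affine opens $\Spec B\subset Y$ and $\Spec A\subset S$ as in \S\ref{twocond}. Let $(T,K,\delta)$ be a pd-thickening over $A$ of a $B$-algebra $R$, with $mK^{[n]}=0$ for some $m,n\ge1$. Take $S'=\Spec T$ with the divided powers $\delta$, and take $X=\Spec R$, which is closed in the open subscheme $\Spec(B\otimes_AT)$ of $Y'$.

Then $S'$ is the final object of $\mathrm{Cris}(X/S')$. So crystals are the same as $T$-modules $M$, and $\Ru$ is evaluation on $S'$. By Lemma \ref{linearize}, applying $\mathrm R\Gamma(X,-)$ to $c_r$ gives the map \eqref{limitlevel}. This map is therefore a quasi-isomorphism for all such $T$, $M$ and $r$.

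The quotient of the target of \eqref{limitlevel} for $r=1$ by the target for $r=2$ is $\gr^1C^*(M)$. Taking $M=T$, we find that $\gr^1T\to\gr^1E_T$ is injective. So (L) holds by Proposition \ref{graded}.

Now fix $p$. The map $A/p\to B/p$ also satisfies (L). Take $T$ to be its envelope $D$, which is allowed since $pD=0$, and take $r=0$. The target of \eqref{limitlevel} is then the complex $C^*(M)$ for $A/p\to B/p$: by Lemma \ref{product} it does not matter whether we form it over $A$ or over $A/p$. So (C) holds by Proposition \ref{cartier}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{maincor}]
First suppose that $B$ is a filtered colimit of smooth $A$-algebras $B_\alpha$. Then (L) and the flatness conditions in Theorem \ref{main}(ii) hold, by passage to the colimit. Modulo $p$, Cartier's theorem \cite[Thm.\,7.2]{Ka} shows that $\Omega^*_{B_\alpha/A}$ is a bounded complex of finite projective $B_\alpha^{(p)}$-modules with projective cohomology. Its cohomology therefore commutes with all tensor products, and (C) holds for $B_\alpha$. Condition (C) for $B$ follows, since $N\otimes_{B^{(p)}}\Omega^*_{B/A}=\varinjlim N\otimes_{B_\alpha^{(p)}}\Omega^*_{B_\alpha/A}$.

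By Popescu's theorem \cite[Tag 07GC]{SP}, a regular map of noetherian rings is a filtered colimit of smooth maps. By Andr\'e's theorem, a map of noetherian rings satisfying (L) is regular \cite[Suppl., Thm.\,30]{An}, \cite[Thm.\,9.5]{Iy}. This proves (i).

For a finitely presented algebra satisfying (L), the flat module $\Omega^1$ is projective, so \eqref{conormal} is split exact and the algebra is smooth. This proves (ii). In (iii), condition (C) is vacuous, and formal smoothness means that \eqref{conormal} is split exact.
\end{proof}

\begin{remark}\label{open}
We do not know whether (L) and (C) imply the comparison property for every morphism of schemes. The extra hypotheses of Theorem \ref{main}(ii) are used only for assertions (1) and (2) in the proof of Theorem \ref{poincare}, that is, to pass from primes to arbitrary integers. By Corollary \ref{maincor}, a counterexample could be neither a morphism of locally noetherian schemes nor locally of finite presentation.
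\end{remark}

\subsection{A converse without filtration or base change}

At points of positive characteristic, a small part of \eqref{masullo} already detects smoothness.

\begin{proposition}\label{faithful}
Let $Y=\Spec B$ and $S=\Spec A$, with the zero divided power ideal on $A$. Suppose that the evaluation map $\Gamma((Y/S)_\cris,\mathscr F)\to\mathscr F(B)$ is injective for every crystal $\mathscr F$. Then $\mathrm H_1(L_{B/A}\otimes^{\mathrm L}k)=0$ for every residue field $k$ of $B$ of positive characteristic. In particular, if $B$ is finitely presented over $A$ and its closed points have positive residue characteristic, then $B$ is smooth over $A$.
\end{proposition}

\begin{proof}
Let $p=\operatorname{char}k$ and $M=k\otimes_PD$. For an affine object $(\Spec R,\Spec T,\delta)$, let $T^\sharp$ be the divided power envelope of $T\otimes_AP\to R$ compatible with $\delta$. A choice of lift $\phi:P\to T$ identifies $T^\sharp$ with $T\langle\xi_\lambda\rangle$, where $\xi_\lambda=x_\lambda-\phi(x_\lambda)$. Hence $T^\sharp$ commutes with base change in $T$. It receives a canonical map from $D$, so $\mathscr F(T)=M\otimes_DT^\sharp$ is a crystal, and $\mathscr F(B)=M\otimes_DE$.

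Each $v\in M$ defines a global section $v\otimes1$ of $\mathscr F$. For $T=D/pI_D$ there is a $D$-algebra map $T^\sharp\to T$, and the induced map $\mathscr F(T)\to M$ sends this section to $v$. So the hypothesis implies that $M\to M\otimes_DE=k\otimes_PE$ is injective.

By \eqref{Dpres}, $M$ is the quotient of $\Gamma_k(k\otimes_PI)$ by the ideal generated by its degree-one part. Given a basis of $k\otimes_PI$, the divided power monomials with all exponents divisible by $p$ form a basis of $M$. Thus every nonzero $z\in k\otimes_PI$ satisfies $z^{[pn]}\ne0$ in $M$ for all $n$.

Suppose that $z=\sum a_j\otimes g_j$ is killed by $\mathrm d$. By \eqref{taylor}, the image of $\sum_nz^{[n]}t^n$ in $\Exp(k\otimes_PE)$ is the finite product
$$\prod_\lambda\Big(\sum_nb_\lambda^n\xi_\lambda^{[n]}t^n\Big),\qquad b_\lambda=\sum_ja_jg_{j,\lambda}.$$
Modulo $(\xi)$ we have $b_\lambda\equiv\sum_ja_j\partial_\lambda g_j=0$, so $b_\lambda^p=0$. The product is therefore a polynomial in $t$, and $z^{[n]}$ maps to $0$ for large $n$. Hence $z=0$.

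For the last assertion, take $\Lambda$ finite. We have shown that $I/I^2\to B^\Lambda$ is injective on the fiber at each closed point, so it is split injective.
\end{proof}

\begin{remark}
In characteristic $0$ the filtration is needed to detect singularities. For $X=Y=\Spec\mathbf Q[x]/(x^2)$ over $\mathbf Q$, every crystal is constant. If its value is the vector space $M$, then both sides of \eqref{masullo} are quasi-isomorphic to $M$.
\end{remark}

\section{Examples in characteristic $p$}

Recall from \cite[\S2]{KM} that an $\mathbf F_p$-algebra $B$ is \emph{Cartier smooth} if $L_{B/\mathbf F_p}$ is a flat module in degree $0$ and the inverse Cartier maps without coefficients are isomorphisms. Such a ring is reduced and satisfies (L). We have $B'=B^{(p)}=B$, acting on $\Omega^*_B$ through Frobenius, and we write $F_*\Omega^*_B$ for the resulting complex of $B$-modules.

For these rings, (C) is a statement about quasi-coherent sheaves on $\Spec B$, so it passes to affine opens. By Theorem \ref{main}, a Cartier smooth algebra therefore has the comparison property over $\mathbf F_p$ if and only if it satisfies (C).

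We will use the following result of Fink \cite[Lemma 2]{Fi} and its proof. If $R\to R/J$ is a surjection of Cartier smooth algebras and $J=J^2$, then $R\times_{R/J}R$ is Cartier smooth, and its de Rham complex is $\Omega_R^*\times_{\Omega^*_{R/J}}\Omega^*_R$.

\subsection{Rings with the comparison property}

\begin{example}
Let $V$ be a valuation ring containing $\mathbf F_p$. It is Cartier smooth, by results of Gabber and Gabber--Ramero (see \cite[\S2]{KM}). The terms, boundaries and cohomology modules of $F_*\Omega^*_V$ are torsion-free, hence flat. So the cohomology of this complex commutes with all tensor products, and $V$ has the comparison property.
\end{example}

\begin{example}
Let $R=\varinjlim R_n$, where $R_n=\mathbf F_p[x_w:w\in\{0,1\}^n]$ and $x_w\mapsto x_{w0}x_{w1}$. Let $R\to\mathbf F_p$ kill all the variables, and put $B=R\times_{\mathbf F_p}R$. Fink shows that $B$ is Cartier smooth and that its Frobenius is not flat \cite[Thm.\,1]{Fi}. We claim that $B$ nevertheless satisfies (C).

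Each $R_n\times_{\mathbf F_p}R_n$ is a Stanley--Reisner ring, so it is Frobenius split. Hence $B\to F_*B$ is universally injective. Let $R_{(1)}$ and $R_{(2)}$ be the two projections of $B$. The description of $\Omega_B^*$ above gives, for every $B$-module $N$, an exact sequence
$$0\to N\to N\otimes_BF_*\Omega_B^*\to\bigoplus_{s=1,2}N\otimes_B\big(F_*\Omega^*_{R_{(s)}}/R_{(s)}\big)\to0.$$
Since $R$ satisfies (C), the last complex has no cohomology in degree $0$. In degree $i>0$ its cohomology is $\bigoplus_sN\otimes_B\Omega^i_{R_{(s)}}=N\otimes_B\Omega_B^i$, via the inverse Cartier map. This proves the claim.

The ring $B$ is not pd-smooth in the sense of \cite[\S1.4]{Bei}. Indeed, a ring section of $D\to B$ would be $B^{(p)}$-linear, and Proposition \ref{Dflat} would then make Frobenius flat. The example also separates (C) from Mao's related derived condition of universal convergence of index zero, which forces Frobenius to be flat (see \cite[Rem.\,4]{Fi}).
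\end{example}

\subsection{A Cartier smooth algebra without the comparison property}

We apply Fink's gluing twice, along two subschemes that are tangent to each other.

\begin{proposition}\label{counter}
For every prime $p$ there is a Cartier smooth $\mathbf F_p$-algebra $B$ whose Frobenius is not universally injective. For $X=Y=\Spec B$ over $\mathbf F_p$, there is a crystal for which $c_0$ is not injective on $\mathrm H^0$.
\end{proposition}

\begin{proof}
Let $R_n=\mathbf F_p[u_w,y_w:w\in\{1,2,3\}^n]$ and put $z_w=u_w^2-y_w$. Define $R_n\to R_{n+1}$ by sending $u_w$ to $u_{w1}u_{w2}u_{w3}$, and $y_w$ to the sum of the four terms in the expansion of
$$(y_{w1}+z_{w1})(y_{w2}+z_{w2})(y_{w3}+z_{w3})$$
that have at least two factors $y$. Then $z_w$ goes to the sum of the other four terms, each of which has at least two factors $z$. This map has a retraction, which sends the pairs $(u_{wi},y_{wi})$ for $i=1,2,3$ to $(u_w,y_w)$, $(1,1)$ and $(1,0)$. So $R=\varinjlim R_n$ is a domain containing $R_0=\mathbf F_p[u,y]$.

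Let $J_1\subset R$ be generated by all the $y_w$, and $J_2\subset R$ by all the $z_w$. Both ideals are idempotent. The rings $R$, $R/J_1$ and $R/J_2$ are filtered colimits of polynomial rings, hence Cartier smooth. Moreover
$$R/(J_1+J_2)=\varinjlim\mathbf F_p[u_w:w\in\{1,2,3\}^n]/(u_w^2).$$
At each stage $u$ maps to the product of all the variables, so $u\notin J_1+J_2$.

By Fink's lemma, $\widetilde R=R\times_{R/J_1}R$ is Cartier smooth. The kernel of $\widetilde R\to R/J_2$, $(a,b)\mapsto b$, is the sum of the idempotent ideals $J_1\times0$ and $J_2\widetilde R$, so it is idempotent. A second application shows that
$$B=\widetilde R\times_{R/J_2}\widetilde R=\{(a,b,c,d)\in R^4:\ a-b\in J_1,\ b-c\in J_2,\ c-d\in J_1\}$$
is Cartier smooth.

Put $s=(y,0,0,0)$ and $s'=(0,0,0,y)$ in $B$, and view $u$ in $B$ diagonally. Let $N=B^2/B\cdot(s,s')$, and let $v\in N$ be the class of $(0,us')$. If $v=0$, there is an element $(a,b,c,d)\in B$ with $ay=0$ and $dy=uy$. Then $a=0$ and $d=u$, so $u\in J_1+J_2$, a contradiction. Thus $v\ne0$.

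On the other hand, $\beta=u^{p-2}(0,y,u^2,u^2)$ lies in $B$ and satisfies $\beta\cdot(s^p,s'^{\,p})=(0,u^ps'^{\,p})$. So $v\otimes1=0$ in $N\otimes_{B,F}B$, and Frobenius is not universally injective.

Finally, $T\mapsto N\otimes_{B^{(p)}}T$ is a crystal with global section $v\otimes1$. This section is nonzero on the object $D$ by Proposition \ref{Dflat}, and it vanishes on the object $B$.
\end{proof}

\end{document}
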